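\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Wbar}{\overline{\mathcal{W}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cto}{\rightarrowtail}
\DeclareMathOperator*{\colim}{colim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
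\newtheorem{assumptions}[theorem]{Assumptions}

\begin{document}

\title{Minimal model structures without tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a locally presentable category with a cofibrantly generated class of cofibrations, we show that the smallest localizer containing a set of arrows is the class of equivalences of a combinatorial Quillen model structure. S.~Henry proved this for tractable cofibrations, using weak model categories and the fat small object argument. Our proof is short, uses only the ordinary small object argument and basic facts on presentable objects, and does not need tractability. In particular, left-determined model structures on such categories always exist in ZFC.
\end{abstract}

\tableofcontents

\section{Main results}

We use the vocabulary of \cite{Henry}. A \emph{structured category} is a complete and cocomplete category $\Ccal$ together with a weak factorization system, whose two classes are named \emph{cofibrations} and \emph{anodyne fibrations}. It is \emph{combinatorial} when $\Ccal$ is locally presentable and the cofibrations are generated by a set, and \emph{tractable} when this set can be chosen to consist of arrows with cofibrant domain. Model structures on $\Ccal$ are always required to have the given cofibrations.

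\begin{definition}\label{def:localizer}
A class $\Vcal$ of arrows of a structured category is a \emph{localizer} if:
\begin{enumerate}[label=(\arabic*)]
\item it has the $2$-out-of-$3$ property;
\item it contains the anodyne fibrations;
\item pushouts and transfinite compositions of cofibrations in $\Vcal$ are again in $\Vcal$.
\end{enumerate}
The smallest localizer containing a class $S$ is written $\Wcal(S)$. The localizers $\Wcal(S)$ with $S$ a set are called \emph{small-generated}.
\end{definition}

J.~Smith's recognition theorem \cite[Theorem 1.7]{Beke} produces a model structure from a localizer that is closed under retracts and satisfies a solution set condition. The difficulty is to obtain such a condition for $\Wcal(S)$, which is given only by closure properties. We prove:

\begin{theorem}\label{th:main}
Let $\Ccal$ be a combinatorial structured category. For every set $S$ of arrows, $\Wcal(S)$ exists and is the class of equivalences of a combinatorial Quillen model structure on $\Ccal$. Conversely, the equivalences of any combinatorial Quillen model structure on $\Ccal$ form a small-generated localizer.
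\end{theorem}

For tractable $\Ccal$ this is the main theorem of Henry's paper \cite[Theorem 1.4]{Henry}. That paper expresses the expectation that tractability is unnecessary and leaves the question open. Its two other forms of the main theorem, \cite[Theorems 1.5 and 1.6]{Henry}, also extend.

For the first, say that $\Vcal$ satisfies the \emph{solution set condition} if for each arrow $u$ there is a set $\Vcal_u\subset\Vcal$ such that every morphism in $\Ccal^\to$ from $u$ to a member of $\Vcal$ factors through a member of $\Vcal_u$.

\begin{cor}\label{cor:solution}
On any combinatorial structured category, the small-generated localizers are exactly those satisfying the solution set condition.
\end{cor}

The second form says that $\Wcal(S)$ comes from a model structure precisely when there is a set $J_0$ as below. Both sides of this equivalence turn out to be always true.

\begin{cor}\label{cor:J0}
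Let $S$ be a set of arrows in a combinatorial structured category. There is a set $J_0$ of cofibrations in $\Wcal(S)$ such that every arrow with the right lifting property against $J_0$ and against the cofibrations between cofibrant objects is an anodyne fibration.
\end{cor}

\begin{example}
The case $S=\emptyset$ gives the minimal, or left-determined, model structure. Rosick\'y and Tholen \cite[Theorem 2.2]{RT} constructed it for every combinatorial structured category under Vop\v{e}nka's principle. Theorem~\ref{th:main} removes this axiom.
\end{example}

\begin{remark}
The proof gives a bound on the presentability rank. Suppose $\Ccal$ is locally $\lambda$-presentable with generating cofibrations between $\lambda$-presentable objects. Let $\kappa>\lambda$ be regular, such that the arrows of $S$ join $\kappa$-presentable objects and the (cofibration, anodyne fibration) factorization functor preserves $\kappa$-presentable objects. Then the trivial cofibrations are generated by arrows between $\kappa$-presentable objects. These are the cardinals used in \cite[Section 7]{Henry}, with the requirement on $J_0$ dropped.
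\end{remark}

\section{Overview of the proof}

The first case of Theorem~\ref{th:main}, that of monomorphisms in a Grothendieck topos, is due to Cisinski \cite{Cisinski}. His proof depends on a well-behaved cylinder functor, as does its generalization by Olschok \cite{Olschok}. Henry's proof needs no such functor. He fixes a large cardinal number $\kappa$ and takes as generating trivial cofibrations the cofibrations in $\Wcal(S)$ between $\kappa$-presentable objects. Using the fat small object argument \cite{MRV} and his theory of weak model categories, he builds a weak model structure, then a left semi-model structure, and finally a Quillen model structure. Tractability is used to show that fibrations which are equivalences are anodyne fibrations.

We keep Henry's generating set, but we construct the equivalences first. Write $\Ccal_\kappa$ for the full subcategory of $\kappa$-presentable objects.

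\begin{definition}\label{def:kappa}
A \emph{$\kappa$-localizer} is a class $\Wcal$ of arrows of $\Ccal_\kappa$ that has the $2$-out-of-$3$ property, contains the anodyne fibrations of $\Ccal_\kappa$, and contains the pushouts in $\Ccal_\kappa$ and the transfinite compositions of length $<\kappa$ of its cofibrations.

We write $\Wbar$ for the class of arrows $f$ of $\Ccal$ such that every morphism $u\to f$ in $\Ccal^\to$, with $u$ an arrow of $\Ccal_\kappa$, factors as $u\to w\to f$ with $w\in\Wcal$.
\end{definition}

Thus $\Wcal$ is a solution set for $\Wbar$ by construction. Theorem~\ref{th:main} will follow at once from the next statement.

\begin{theorem}\label{th:extension}
Let $\Ccal$ and $\kappa$ be as in Assumptions~\ref{ass}, and let $\Wcal$ be a $\kappa$-localizer. Then $\Wbar$ is the smallest localizer containing $\Wcal$. It is the class of equivalences of a combinatorial model structure on $\Ccal$, whose trivial cofibrations are generated by the cofibrations in $\Wcal$.
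\end{theorem}

The proof has three steps.
\begin{enumerate}
\item The localizer axioms already force $\Wcal$ to be closed under colimits of chains of length $\lambda$, for a suitable $\lambda<\kappa$ (Section~\ref{sec:chains}).
\item Because of this, any statement of the form ``if these arrows of a diagram are equivalences, then so is this functorial construction on it'' passes from $\Wcal$ to $\Wbar$ (Section~\ref{sec:transfer}).
\item Up to retracts, each localizer axiom is a statement of this form. So $\Wbar$ is a localizer, and Smith's argument finishes the proof (Section~\ref{sec:model}).
\end{enumerate}

Several ingredients come from earlier work. Extending a homotopy theory from presentable objects is the subject of Low \cite{Low}, who starts from a model structure on $\Ccal_\kappa$. It is also the subject of Barnea and Schlank \cite{BS}, who study the class $\Wbar$ for $\kappa=\omega$ and single out $2$-out-of-$3$ as the obstacle. Step~1 is known when a model structure is already available: see Dugger \cite[Proposition 7.3]{Dugger}, and Raptis and Rosick\'y \cite[Section 4]{RR}, whose argument we adapt. Henry proves it in \cite[Lemma 7.7]{Henry} once his semi-model structure has been built. The iteration of length $\lambda$ in Step~2 is the method behind the pseudopullback theorem for accessible categories \cite{CR,RR}; it goes back to Ulmer, see \cite{Pos}. What we add is that Step~1 can be proved before any model structure exists, and that one application of Step~2 per axiom then does the rest. None of the results mentioned in this paragraph is used below.

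\section{Notations and choice of cardinals}

We use the small object argument and the following standard facts, for $\Ccal$ locally $\lambda$-presentable and $\kappa\geqslant\lambda$ regular.

\begin{enumerate}[label=(\Alph*)]
\item\label{fact:pres} The category $\Ccal_\kappa$ is essentially small and closed under $\kappa$-small colimits, and each object $X$ is the colimit of the canonical diagram indexed by $\Ccal_\kappa/X$ \cite[Chapter 1]{AR}. Arrows of $\Ccal_\kappa$ are $\kappa$-presentable objects of $\Ccal^\to$, since finite limits of sets commute with filtered colimits.
\item\label{fact:unif} An accessible functor preserves $\kappa$-presentable objects for arbitrarily large regular cardinals $\kappa$ \cite[Theorem 2.19]{AR}.
\end{enumerate}

\begin{assumptions}\label{ass}
From now on $\Ccal$ is a combinatorial structured category. We fix a regular cardinal $\lambda$ such that $\Ccal$ is locally $\lambda$-presentable and has a set $I$ of generating cofibrations in $\Ccal_\lambda$. The small object argument with $\lambda$ steps factors each arrow $f\colon X\to Y$ functorially as
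\[ X\xrightarrow{\ Lf\ } Mf\xrightarrow{\ Rf\ } Y, \]
with $Lf$ a cofibration and $Rf$ an anodyne fibration. Each step is built by colimits from the functors $\operatorname{Hom}_{\Ccal^\to}(i,-)$ with $i\in I$, so $L$, $M$ and $R$ preserve $\lambda$-filtered colimits.

We let $\kappa>\lambda$ be a regular cardinal such that $Mf\in\Ccal_\kappa$ for every arrow $f$ of $\Ccal_\kappa$. By \ref{fact:unif}, there are arbitrarily large such $\kappa$. Finally, $\Wcal$ denotes a $\kappa$-localizer.
\end{assumptions}

Anodyne fibrations are closed under $\lambda$-filtered colimits in $\Ccal^\to$, because a lifting problem from $i\in I$ to such a colimit factors through one of its terms. Isomorphisms are anodyne fibrations, so $\Wcal$ is invariant under isomorphism of arrows. It is also immediate from Definition~\ref{def:kappa} and \ref{fact:pres} that
\begin{equation}\label{eq:easy}
\text{$\Wbar$ contains $\Wcal$ and is closed under retracts and $\kappa$-filtered colimits.}
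\end{equation}

For an ordinal $\alpha$, an \emph{$\alpha$-chain} is any functor defined on $\alpha$. A chain $X$ is \emph{continuous} if $X_\beta=\colim_{\gamma<\beta}X_\gamma$ at each limit ordinal $\beta<\alpha$. Limit ordinals are nonzero.

\section{Colimits of chains}\label{sec:chains}

We begin with the usual replacement of a chain by a chain of cofibrations.

\begin{construction}\label{cstr:tel}
Let $\alpha$ be a limit ordinal and $X$ an $\alpha$-chain in $\Ccal$. Put $X_\alpha=\colim X$. We define a continuous chain $(T_\beta)_{\beta\leqslant\alpha}$ and a natural transformation $t_\beta\colon T_\beta\to X_\beta$. Start with $T_0=X_0$ and $t_0=\id$. At a successor, let
\[ T_\beta\cto T_{\beta+1}\xrightarrow{\ t_{\beta+1}\ }X_{\beta+1} \]
be the functorial factorization of $T_\beta\to X_\beta\to X_{\beta+1}$. At a limit ordinal $\beta$, let $T_\beta=\colim_{\gamma<\beta}T_\gamma$, with the induced map to $X_\beta$. We write
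\[ \tau(X)\colon X_0\to T_\alpha \]
for the transfinite composite. By induction on $\beta$, each $T_\beta$ is a functor of $X$ that preserves $\lambda$-filtered colimits. Hence so is $\tau\colon\Ccal^\alpha\to\Ccal^\to$.
\end{construction}

\begin{lemma}\label{lem:tel}
In Construction~\ref{cstr:tel}:
\begin{enumerate}[label=(\roman*)]
\item\label{tel:W} If $\alpha<\kappa$ and $X_0\to X_\beta$ is in $\Wcal$ for all $\beta<\alpha$, then $\tau(X)\in\Wcal$.
\item\label{tel:retract} If $X$ is a continuous chain of cofibrations, then $X_0\to X_\alpha$ is a retract of $\tau(X)$.
\item\label{tel:fib} If $\alpha=\lambda$, then $t_\alpha$ is an anodyne fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{tel:W} All the $X_\beta$, and hence all the $T_\beta$, are in $\Ccal_\kappa$. We show by induction on $\beta\leqslant\alpha$ that $X_0\to T_\beta$ is in $\Wcal$. For $\beta=0$ it is an identity. For a successor $\beta$, apply $2$-out-of-$3$ to $X_0\to T_\beta\to X_\beta$, where $t_\beta$ is an anodyne fibration. For a limit $\beta$, the induction hypothesis and $2$-out-of-$3$ show that each cofibration $T_\gamma\to T_{\gamma+1}$ with $\gamma<\beta$ is in $\Wcal$. So is their transfinite composite.

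\ref{tel:retract} We construct a natural section $s$ of $t$. Take $s_0=\id$, take colimits at limit ordinals, and take for $s_{\beta+1}$ a diagonal filler in
\[
\begin{tikzcd}
X_\beta \ar[r,"s_\beta"] \ar[d,tail] & T_\beta \ar[r] & T_{\beta+1} \ar[d,"t_{\beta+1}"] \\
X_{\beta+1} \ar[rr,equal] \ar[urr,dotted] & & X_{\beta+1}.
\end{tikzcd}
\]
Then $s_\alpha$ and $t_\alpha$ exhibit $X_\alpha$ as a retract of $T_\alpha$ under $X_0$.

\ref{tel:fib} Successor ordinals are cofinal in $\lambda$, so $t_\lambda$ is a $\lambda$-filtered colimit of the anodyne fibrations $t_{\beta+1}$.
\end{proof}

\begin{prop}\label{prop:chains}
If $(f_\beta\colon X_\beta\to Y_\beta)_{\beta<\lambda}$ is a $\lambda$-chain in $\Ccal^\to$ with all $f_\beta\in\Wcal$, then its colimit $f\colon X\to Y$ is in $\Wcal$.
\end{prop}

\begin{proof}
Since $\lambda<\kappa$, all the objects in this proof are in $\Ccal_\kappa$. Each cofibration $Lf_\beta$ is in $\Wcal$ by $2$-out-of-$3$. Hence so is its pushout
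\[ X\longrightarrow P_\beta=X\amalg_{X_\beta}Mf_\beta . \]
The $P_\beta$ form a chain under $X$. As $M$ preserves $\lambda$-filtered colimits, the colimit of this chain is $X\amalg_X Mf=Mf$, with structure map $Lf$.

Apply Construction~\ref{cstr:tel} to the chain $P=(X\to P_0\to P_1\to\cdots)$, which has length $1+\lambda=\lambda$. It factors $Lf$ as $t_\lambda\circ\tau(P)$, and both factors are in $\Wcal$ by parts \ref{tel:W} and \ref{tel:fib} of Lemma~\ref{lem:tel}. Therefore $f=Rf\circ Lf$ is in $\Wcal$.
\end{proof}

No object was required to be cofibrant in this argument. This is why tractability will play no role.

\section{Extension from presentable objects}\label{sec:transfer}

\begin{prop}\label{prop:transfer}
Let $D$ be a poset with fewer than $\kappa$ elements, $E$ a set of arrows of $D$, and $\Phi\colon\Ccal^D\to\Ccal^\to$ a functor preserving $\kappa$-filtered colimits. Assume that for every $A\colon D\to\Ccal_\kappa$,
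\[ A(e)\in\Wcal\text{ for all }e\in E\quad\Longrightarrow\quad\Phi(A)\in\Wcal. \]
Then for every $X\colon D\to\Ccal$,
\[ X(e)\in\Wbar\text{ for all }e\in E\quad\Longrightarrow\quad\Phi(X)\in\Wbar. \]
\end{prop}

\begin{proof}
Fix $X$ with $X(e)\in\Wbar$ for all $e\in E$. Let $\Acal$ be the category of diagrams $A\colon D\to\Ccal_\kappa$ equipped with a morphism $A\to X$. It is essentially small and has $\kappa$-small colimits, computed pointwise, so it is $\kappa$-filtered. Moreover
\[ X=\colim_{A\in\Acal}A. \]
Indeed, for $d\in D$ the evaluation functor $\Acal\to\Ccal_\kappa/X(d)$ has a left adjoint, which sends $U$ to the diagram equal to $U$ on $\{d'\mid d'\geqslant d\}$ and initial elsewhere. Evaluation is therefore cofinal, and \ref{fact:pres} applies.

\medskip
\emph{Claim 1. Every $A\in\Acal$ has a morphism $A\to A'$ in $\Acal$ such that, for each $e\in E$, the morphism $A(e)\to A'(e)$ factors through an arrow of $\Wcal$.}

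Fix $e\in E$. As $X(e)\in\Wbar$, there is a factorization $A(e)\to w\to X(e)$ with $w\in\Wcal$. Since $w$ is $\kappa$-presentable in $\Ccal^\to$, the morphism $w\to X(e)$ factors through $B_e(e)$ for some $A\to B_e$ in $\Acal$. We now have two morphisms $A(e)\to B_e(e)$, the direct one and the one through $w$, and they agree in $X(e)$. Since $A(e)$ is $\kappa$-presentable, we may replace $B_e$ by a later object of $\Acal$ so that they are equal. As $E$ has fewer than $\kappa$ elements, we can take for $A'$ the wide pushout of the $B_e$ under $A$.

\medskip
\emph{Claim 2. Every $A\in\Acal$ has a morphism $A\to A^*$ in $\Acal$ with $A^*(e)\in\Wcal$ for all $e\in E$.}

Define a continuous chain $(A_\beta)_{\beta\leqslant\lambda}$ in $\Acal$ by $A_0=A$ and $A_{\beta+1}=(A_\beta)'$. This is possible because $\lambda<\kappa$. Put $A^*=A_\lambda$. For $e\in E$, Claim~1 provides factorizations
\[ A_0(e)\to w_0\to A_1(e)\to w_1\to A_2(e)\to\cdots \]
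with $w_\beta\in\Wcal$ for all $\beta<\lambda$. The $w_\beta$ form a $\lambda$-chain, with transition maps $w_\beta\to A_{\beta+1}(e)\to A_\gamma(e)\to w_\gamma$ for $\beta<\gamma$. The two chains are interleaved, so they have the same colimit $A^*(e)$. By Proposition~\ref{prop:chains}, this colimit is in $\Wcal$.

\medskip
To conclude, let $u$ be an arrow of $\Ccal_\kappa$. Any morphism from $u$ to $\Phi(X)=\colim_{A\in\Acal}\Phi(A)$ factors through some $\Phi(A)$. It then factors through $\Phi(A^*)$, which is in $\Wcal$ by hypothesis.
\end{proof}

\section{The model structure}\label{sec:model}

\begin{prop}\label{prop:localizer}
The class $\Wbar$ is a localizer.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:transfer} four times, and use \eqref{eq:easy} freely.

\emph{$2$-out-of-$3$.} Take $D=\{0<1<2\}$. Let $E$ consist of any two of its three non-identity arrows, and let $\Phi$ be evaluation at the third.

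\emph{Anodyne fibrations.} Take $D=\{0<1\}$, $E=\emptyset$ and $\Phi=R$. We find that $Rp\in\Wbar$ for every arrow $p$. If $p$ is an anodyne fibration, lifting $Lp$ against $p$ makes $p$ a retract of $Rp$. So $p\in\Wbar$.

\emph{Pushouts.} Let $D$ be the shape of a span $Z\leftarrow X\xrightarrow{f}Y$, let $E$ consist of the arrow indexing $f$, and let $\Phi$ send the span to
\[ Z\longrightarrow Z\amalg_X Mf. \]
For a span in $\Ccal_\kappa$ with $f\in\Wcal$, this is a pushout of the cofibration $Lf\in\Wcal$, so it is in $\Wcal$. Hence for any span with $f\in\Wbar$ it is in $\Wbar$. If $f$ is also a cofibration, lifting $f$ against $Rf$ makes $Y$ a retract of $Mf$ under $X$. Then $Z\to Z\amalg_XY$ is a retract of $Z\to Z\amalg_XMf$, so it is in $\Wbar$.

\emph{Transfinite compositions.} Let $(X_\beta)_{\beta\leqslant\alpha}$ be a continuous chain in which each $X_\beta\to X_{\beta+1}$ is a cofibration in $\Wbar$. We show by induction that $X_0\to X_\beta$ is in $\Wbar$. Zero and successors are covered by the axioms already proved. Let $\beta$ be a limit ordinal, of cofinality $\delta$.

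If $\delta\geqslant\kappa$, then $X_0\to X_\beta$ is a $\kappa$-filtered colimit of the arrows $X_0\to X_\gamma$ with $\gamma<\beta$, so it is in $\Wbar$.

If $\delta<\kappa$, choose a continuous, strictly increasing, cofinal map $c\colon\delta\to\beta$ with $c(0)=0$. Then $X\circ c$ is a continuous chain of cofibrations with colimit $X_\beta$. Take $D=\delta$, $E=\{0\to\gamma\mid\gamma<\delta\}$ and $\Phi=\tau$. The hypothesis of Proposition~\ref{prop:transfer} is Lemma~\ref{lem:tel}\ref{tel:W}, so the induction hypothesis gives $\tau(X\circ c)\in\Wbar$. By Lemma~\ref{lem:tel}\ref{tel:retract}, $X_0\to X_\beta$ is a retract of this arrow.
\end{proof}

What remains is the argument of Smith's theorem (see \cite{Beke}, and compare \cite[Lemma 7.11]{Henry}), which we include. Let $J$ be a set of representatives for the isomorphism classes of cofibrations in $\Wcal$. A \emph{fibration} is an arrow with the right lifting property against $J$. A \emph{$J$-cellular} arrow is a transfinite composite of pushouts of arrows of $J$.

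\begin{lemma}\label{lem:smith}
Let $p$ be a fibration such that every morphism $i\to p$ with $i\in I$ factors through an arrow of $\Wcal$. Then $p$ is an anodyne fibration. In particular, every fibration in $\Wbar$ is an anodyne fibration.
\end{lemma}

\begin{proof}
Take a lifting problem from $i\colon A\to B$ in $I$ to $p\colon X\to Y$, and factor it through $w\colon A'\to B'$ in $\Wcal$. Factor the induced map $A'\amalg_AB\to B'$ in $\Ccal_\kappa$ as a cofibration $A'\amalg_AB\cto Z$ followed by an anodyne fibration $Z\to B'$. We obtain
\[
\begin{tikzcd}
A \ar[r] \ar[d,tail,"i"'] & A' \ar[rr] \ar[d,tail,"j"'] & & X \ar[d,"p"] \\
B \ar[r] & Z \ar[r] \ar[urr,dotted] & B' \ar[r] & Y.
\end{tikzcd}
\]
The arrow $j$ is a composite of two cofibrations, and it is in $\Wcal$ by $2$-out-of-$3$. So the dotted filler exists, and it solves the original problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:extension}]
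By Proposition~\ref{prop:localizer} and Lemma~\ref{lem:smith}, $\Wbar$ has the $2$-out-of-$3$ property and the fibrations in $\Wbar$ are exactly the anodyne fibrations. By Proposition~\ref{prop:localizer} and \eqref{eq:easy}, retracts of $J$-cellular arrows are cofibrations in $\Wbar$.

Let $f\in\Wbar$. By the small object argument, $f=pj$ with $j$ a $J$-cellular arrow and $p$ a fibration. Then $p\in\Wbar$ by $2$-out-of-$3$, so $p$ is an anodyne fibration. If $f$ is a cofibration, lifting $f$ against $p$ makes $f$ a retract of $j$. Thus the cofibrations in $\Wbar$ and the fibrations form the weak factorization system generated by $J$, and we have the announced model structure.

Finally, a localizer containing $\Wcal$ contains both $j$ and $p$, hence $f$. So it contains $\Wbar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $\kappa$ as in Assumptions~\ref{ass}, large enough that the arrows of $S$ lie in $\Ccal_\kappa$. Let $\Wcal$ be the intersection of all $\kappa$-localizers containing $S$. This makes sense in ZFC, because $\Ccal_\kappa$ is essentially small and $\kappa$-localizers are invariant under isomorphism. Any localizer containing $S$ restricts to a $\kappa$-localizer containing $S$. It therefore contains $\Wcal$, and so contains $\Wbar$ by Theorem~\ref{th:extension}. Hence $\Wbar=\Wcal(S)$, and Theorem~\ref{th:extension} provides the model structure.

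Conversely, consider a combinatorial model structure on $\Ccal$, with a set $K$ of generating trivial cofibrations. Its equivalences form a localizer containing $K$. Each of them is a $K$-cellular arrow followed by an anodyne fibration, so it lies in every localizer containing $K$. The equivalences are thus $\Wcal(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solution}]
Given a set $S$ and an arrow $u$, run the preceding proof with $\kappa$ so large that $u$ also lies in $\Ccal_\kappa$. Then $\Wcal(S)=\Wbar$, and a set of representatives of $\Wcal$ is a solution set at $u$.

Conversely, let $\Vcal$ be a localizer with solution sets $\Vcal_i$ at each $i\in I$. Choose $\kappa$ such that all the $\Vcal_i$ lie in $\Ccal_\kappa$, and let $\Wcal$ be the restriction of $\Vcal$ to $\Ccal_\kappa$. Factor $f\in\Vcal$ as $pj$, with $j$ a $J$-cellular arrow and $p$ a fibration. Then $j\in\Vcal$, so $p\in\Vcal$, and $p$ is an anodyne fibration by Lemma~\ref{lem:smith}. Hence $\Vcal=\Wcal(J)$.
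\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:J0}]
Take for $J_0$ a set of generating trivial cofibrations of the model structure of Theorem~\ref{th:main}. An arrow $p\colon X\to Y$ with the stated lifting properties is a fibration, so it suffices to show that it is an equivalence. We argue as in \cite[Lemma 7.10]{Henry}.

Choose an anodyne fibration $q\colon X'\to X$ with $X'$ cofibrant, and write $pq=q'i$ with $i$ a cofibration and $q'$ an anodyne fibration. Lifting $i$ against $p$ gives $h$ with $hi=q$ and $ph=q'$. In the homotopy category $h$ has a left and a right inverse, so $h$ and then $p$ are invertible there. In a model category, an arrow that is invertible in the homotopy category is an equivalence \cite[Theorem 1.2.10]{Hovey}.
\end{proof}

\end{document}
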